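\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation}
\newtheorem{remark}[thm]{Remark}

\title[Relations among tautological line bundles]{The ideal of relations among tautological line bundles on moduli spaces of parabolic bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all polynomials in the Chern classes of the tautological line bundles that vanish on the moduli space of parabolic $G$-bundles for every generic choice of weights. The group $G$ is any compact, simply connected, simple Lie group, and the curve has positive genus and any number of marked points. For $G=SU(N)$ we compute the number of independent relations in every degree. The optimal vanishing degree, found by Moreira for $SU(N)$ and one marked point, follows for all groups and any number of points.
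\end{abstract}
\maketitle

\section{Introduction}

Fix a compact, simply connected, simple Lie group $G$, with maximal torus $T$, Weyl group $W$, positive roots $\Phi^+$ and weight lattice $\Lambda$. Fix integers $g,n\geq 1$. For $t=(t_1,\dots,t_n)\in T^n$ put
\[
V_g(t)=\Big\{(A,B,C)\in G^g\times G^g\times G^n \ \Big\vert\ \prod_{i=1}^g[A_i,B_i]=\prod_{k=1}^n C_kt_kC_k^{-1}\Big\}.
\]
An element $(h,s)\in G\times T^n$ acts by conjugating the $A_i$ and $B_i$ by $h$ and sending $C_k$ to $hC_ks_k^{-1}$. Let $S_g(t)=V_g(t)/(G\times T^n)$. Call $t$ \emph{regular} if every $t_k$ has centraliser $T$. In that case $S_g(t)$ is the moduli space of flat $G$-connections on a surface of genus $g$ with $n$ punctures and holonomies conjugate to the $t_k$, or equivalently a moduli space of parabolic bundles.

For $v=(v^1,\dots,v^n)\in\Lambda^n$, write $t^v$ for the value at $t$ of the corresponding character of $T^n$.

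\begin{defn}\label{generic}
A vector $v\in\Lambda^n$ is \emph{fundamental} if $v^1,\dots,v^n$ are Weyl conjugates of a single fundamental weight. The element $t\in T^n$ is \emph{generic} if $t^v\neq1$ for every fundamental $v$.
\end{defn}

The $t_k$ are not required to lie in a fixed alcove. For generic $t$ the space $S_g(t)$ is a compact orbifold. A root $\alpha$, regarded as a character of the $k$th factor of $T^n$, defines an orbifold line bundle $L^k_\alpha\to S_g(t)$. Our subject is the ring generated by the classes $c_1(L^k_\alpha)$. Cohomology has complex coefficients, and a polynomial of degree $m$ in these classes lies in $H^{2m}$.

When $G=SU(N)$ and $n=1$, the bundles are written $L_{ij}$, and $t$ is generic when no proper nonempty collection of its eigenvalues has product $1$. The known results in this case are parabolic versions of a conjecture of Newstead, whose higher rank form for stable bundles was proved by Earl and Kirwan \cite{ek}. Weitsman \cite{we} showed that $c_1(L_{12})^{2g}=0$ for $N=2$. Gamse and Weitsman extended his method, which uses sections with no common zero, to every rank.

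\begin{thm}[\cite{gw}]\label{gwthm}
Let $G=SU(N)$ and $n=1$, and let $t$ be generic. Monomials in the $c_1(L_{ij})$ of degree at least $N(N-1)g-N+2$ vanish.
\end{thm}

The same method has been applied to odd orthogonal groups \cite{gw2} and to rank three with several punctures \cite{ga}. By wall-crossing, Moreira lowered the bound by $\binom{N-1}2$, as a consequence of a theorem on the Chern filtration.

\begin{thm}[\cite{mo}]\label{mothm}
In the same situation, monomials of degree greater than $(2g-1)\binom N2$ vanish, and this bound is optimal.
\end{thm}

Theorem \ref{mothm} settles the vanishing degree in this case, but there are many relations of lower degree. We find all the relations that hold for every generic $t$, and we do so for all $G$ and $n$.

Let $Y=\Lambda\otimes\C$, with the bilinear form extending a $W$-invariant inner product that is rational on $\Lambda$. Let $R=\C[Y^n]$, and define a ring homomorphism
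\[
\kappa_t:R\to H^*(S_g(t)),\qquad (\alpha,y^k)\mapsto c_1(L^k_\alpha).
\]
The ideal we want is $I=\bigcap_{t\text{ generic}}\ker\kappa_t$.

\begin{defn}\label{omega}
Let $X=\{y\in Y^n \mid y^k\in Wy^1\text{ for all }k\}$. For $\mu\in\Lambda$, let $\Delta_\mu$ be the product of the linear forms $(\alpha,\cdot)$ over the positive roots $\alpha$ orthogonal to $\mu$. For $v\in X\cap\Lambda^n$ put
\begin{gather*}
X_v=\{y\in Y^n\mid \text{for each $k$ there is $w\in W$ with $wv^1=v^k$ and $wy^1=y^k$}\},\\
e_v(y)=\Delta_{v^1}(y^1)^{2g-2}\prod_{k=1}^n\Delta_{v^k}(y^k).
\end{gather*}
Let $\omega_v:Y^n\to\C$ equal $1/e_v$ at the points of $X_v$ where $e_v\neq0$, and equal $0$ at all other points. Write $e=e_0$, $\omega=\omega_0$ and $D=\deg e=(2g-2+n)|\Phi^+|$.
\end{defn}

Only finitely many distinct functions $\omega_v$ occur. Our main result is the following.

\begin{thm}\label{main}
\leavevmode
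\begin{enumerate}
\item[(a)] A polynomial $p\in R$ lies in $I$ if and only if there are polynomials $q_v\in R$, almost all zero, such that
\begin{equation}\label{criterion}
p\,\omega=\sum_{v\neq0}q_v\,\omega_v\qquad\text{at every point of }Y^n.
\end{equation}
\item[(b)] For each generic $t$, the map $\kappa_t$ vanishes in all degrees greater than $D=(2g-2+n)|\Phi^+|$, and the class $\kappa_t(e)$, of degree $D$, is nonzero.
\end{enumerate}
\end{thm}

For $SU(N)$ we can count the solutions of \eqref{criterion}. Given a partition $\lambda$ with $m_i$ parts equal to $i$, put
\[
\nu(\lambda)=\sum_a(a-1)\lambda_a,\qquad b_\lambda(u)=\prod_{i\geq1}\prod_{j=1}^{m_i}(1-u^j),\qquad P_\lambda(q)=\sum_\mu f^\mu\widetilde K_{\mu\lambda}(q).
\]
Here $f^\mu$ counts standard tableaux of shape $\mu$, and $\widetilde K_{\mu\lambda}$ is the modified Kostka--Foulkes polynomial. Thus $P_\lambda$ is the Poincar\'e polynomial of the Springer fibre of Jordan type $\lambda$.

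\begin{thm}\label{hilbert}
Let $H_N(u)$ be the Hilbert series of $R/I$ for $G=SU(N)$, with $H_1=1$. Then
\begin{equation}\label{series}
\sum_{N\geq1}\frac{u^{-(2g-2+n)\binom N2}H_N(u)}{1-u}\,\frac{\zeta^N}{(N!)^n}
=\log\sum_\lambda\frac{u^{-(2g-2)\nu(\lambda)}P_\lambda(u^{-1})^n}{b_\lambda(u)}\,\frac{\zeta^{|\lambda|}}{(|\lambda|!)^n},
\end{equation}
where $\lambda$ runs over all partitions and the empty partition contributes $1$.
\end{thm}

\begin{remark}
The complex dimension of $S_g(t)$ is $D+(g-1)\operatorname{rk}G$. Theorem \ref{main}(b) therefore says that the ring stops exactly $(g-1)\operatorname{rk}G$ degrees below the top, and it contains Theorems \ref{gwthm} and \ref{mothm}. For an individual $t$ the image of $\kappa_t$ is a quotient of $R/I$. We do not determine the further relations that may hold only for some $t$.
\end{remark}

Here is how the criterion works for $G=SU(N)$ and $n=1$. Write $y_{ij}=y_i-y_j$. For a proper nonempty subset $K\subset\{1,\dots,N\}$, let $p_K=\prod_{i\in K,\,j\notin K}y_{ij}$. Then $p_K^{2g}\omega=\pm p_K\omega_v$, where $v$ is a weight whose level sets are $K$ and its complement. So $p_K^{2g}\in I$. These are the relations from which Theorem \ref{gwthm} is deduced in \cite{gw}. For $N=3$ they have degree $4g$. In that rank, with $m=2g-1$, we also have
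\[
-\big((y_{12}y_{23})^m+(y_{23}y_{31})^m+(y_{31}y_{12})^m\big)\,\omega=y_{12}^{-m}+y_{23}^{-m}+y_{31}^{-m},
\]
where each term on the right is extended by zero. Where one of the $y_{ij}$ vanishes, the identity holds because $m$ is odd. Hence
\[
(y_{12}y_{23})^{2g-1}+(y_{23}y_{31})^{2g-1}+(y_{31}y_{12})^{2g-1}\in I.
\]
This relation has degree $4g-2$, which is the least possible, since Theorem \ref{hilbert} gives
\[
H_3(u)=\frac{1-u^{4g-2}-u^{4g-1}-u^{4g}+u^{6g-2}+u^{6g-1}}{(1-u)^2}.
\]

As in \cite{ek}, we detect vanishing through intersection pairings. We use Witten's formulas \cite{wi}, proved in this generality by Meinrenken \cite{me}. The series in them are multiple Bernoulli series \cite{sz}. Our main step is to show that such a series vanishes at all generic points exactly when the finite identity \eqref{criterion} holds.

For $SU(N)$ we also give a second proof that \eqref{criterion} is sufficient, based on Mellit's theorems on character varieties. It rests on the fact that the right side of \eqref{series} is a specialisation of the series of Hausel, Letellier and Rodriguez-Villegas \cite{hlrv}, the one that gives Kac polynomials of comet-shaped quivers. In this direction, Schiffmann and Vasserot \cite{sv} have recently proved the purity conjecture, which expresses the pure Betti numbers of twisted character varieties through Kac polynomials. We do not use their result.

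\section{Combinatorial Preliminaries}

\begin{notn}
Let $J\subset R$ be the ideal of polynomials that satisfy \eqref{criterion}. A function $F$ on a complex vector space is \emph{homogeneous} of degree $d\in\mathbb Z$ if $F(sy)=s^dF(y)$ for all $s\in\C^*$. No continuity is assumed. Each $\omega_v$ is homogeneous, so $J$ is a homogeneous ideal.
\end{notn}

\begin{lem}\label{germ}
Let $F_1,\dots,F_m$ be homogeneous functions, and let $F$ be a finite sum of homogeneous functions. Suppose that $F=\sum h_iF_i$ near $0$, with the $h_i$ holomorphic. Then $F=\sum q_iF_i$ everywhere, for some polynomials $q_i$.
\end{lem}

\begin{proof}
Fix any $y$, evaluate at $sy$ for small $s\neq0$, and compare coefficients of $s^d$. The degree $d$ part of $F$ is $\sum_i h_{i,d-\deg F_i}F_i$, where $h_{i,j}$ is the degree $j$ term of the Taylor series of $h_i$. Sum over the finitely many degrees that occur in $F$.
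\end{proof}

\begin{lem}\label{shift}
Let $v\in\Lambda^n$. If $v\notin X$, then $\omega(y+v)=0$ for $y$ near $0$. If $v\in X$, then $\omega(y+v)=h(y)\omega_v(y)$ for $y$ near $0$, with $h$ holomorphic.
\end{lem}

\begin{proof}
The first claim holds because $X$ is closed. Let $v\in X$ and let $y$ be small. An equation $w(y^1+v^1)=y^k+v^k$ forces $wv^1=v^k$, and then $wy^1=y^k$. So $y+v\in X$ if and only if $y\in X_v$. Moreover $e(y+v)$ is the product of $e_v(y)$ and of factors $(\alpha,y^k+v^k)$ that are nonzero at $y=0$.
\end{proof}

\begin{defn}
For a function $F$ on $Y^n$ let $\tau_vF(y)=F(y+v)$. Call $F$ \emph{torsion} if some nonzero finite linear combination $\sum_{v\in\Lambda^n}a_v\tau_v$ sends $F$ to a function that vanishes on $\Lambda^n$. If $F$ has polynomial growth on $\Lambda^n$, let $\widehat F$ be the distribution $\sum_{y\in\Lambda^n}F(y)t^y$ on $T^n$.
\end{defn}

The torsion functions form a vector space, because the group ring of $\Lambda^n$ is an integral domain. The functions $q\omega_v$, for $q\in R$, have polynomial growth on $\Lambda^n$. We have $\widehat{\tau_vF}=t^{-v}\widehat F$.

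\begin{prop}\label{equiv}
For $p\in R$ the following are equivalent.
\begin{enumerate}
\item[(i)] $p\in J$.
\item[(ii)] $\widehat{p\omega}$ vanishes on the open set of generic regular $t$.
\item[(iii)] $p\omega$ is torsion.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). Let $0\neq v\in X\cap\Lambda^n$, and write $v^k=w_k\mu$ with $\mu$ dominant. Choose a fundamental weight $\varpi$ whose coefficient in $\mu$ is positive, and let $z=(w_1\varpi,\dots,w_n\varpi)$. The stabiliser of $\mu$ in $W$ fixes $\varpi$. Hence $wv^1=v^k$ implies $wz^1=z^k$, and a root orthogonal to $v^k$ is orthogonal to $z^k$. It follows that $\tau_z\omega_v=\omega_v$. For $q\in R$ and $m>\deg q$ we get $(\tau_z-1)^m(q\omega_v)=0$, so $(t^{-z}-1)^m\,\widehat{q\omega_v}=0$. Since $z$ is fundamental, $\widehat{q\omega_v}$ vanishes on the generic set.

(ii)$\Rightarrow$(iii). The complement of the generic regular set is the zero set of a finite product of functions $t^v-1$ with $v\neq0$. The distribution $\widehat{p\omega}$ has finite order and is supported there, so a power of this product annihilates it. Taking Fourier coefficients gives (iii).

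(iii)$\Rightarrow$(i). After a translation we have
\begin{equation}\label{difference}
\sum_va_v\,p(y+v)\,\omega(y+v)=0\quad\text{for all }y\in\Lambda^n,\qquad a_0\neq0.
\end{equation}
We claim that the same identity holds for all $y\in Y^n$ near $0$. The set $X$ is a finite union of rational linear subspaces. Choose a finite set of rational linear hyperplanes which includes the components of $\{e=0\}$, and such that each of these subspaces is an intersection of some of them. Let $\mathcal H$ consist of their translates by the vectors $-v$ with $a_v\neq0$.

Let $y_0$ be so small that every member of $\mathcal H$ through $y_0$ also passes through $0$. Let $L$ be the intersection of the members through $y_0$ (all of $Y^n$ if there are none), and let $L^\circ$ be the complement in $L$ of the other members. On $L^\circ$, each function $\omega(y+v)$ in \eqref{difference} is either identically zero or equal to $1/e(y+v)$. So the left side of \eqref{difference} is a regular function on $L^\circ$. Since $L$ is a rational linear subspace, lattice points are Zariski dense in $L^\circ$. This function therefore vanishes at $y_0$, which proves the claim.

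By Lemma \ref{shift}, it follows that $p\omega=\sum_{v\neq0}h_v\omega_v$ near $0$, with the $h_v$ holomorphic. Lemma \ref{germ} gives $p\in J$.
\end{proof}

Part (a) of the next lemma is the usual partial fraction argument (compare \cite{bv}), with attention paid to the values on the hyperplanes.

\begin{lem}\label{top}
\leavevmode
\begin{enumerate}
\item[(a)] Every homogeneous $p\in R$ of degree greater than $D$ lies in $J$.
\item[(b)] On the generic set, $\widehat{e\omega}$ is a nonzero constant.
\end{enumerate}
\end{lem}

\begin{proof}
The set $X$ is the union of the $|W|^{n-1}$ graphs $\{(y,w_2y,\dots,w_ny)\mid y\in Y\}$. Away from $\{e=0\}$ these are disjoint.

(a) Take a rational subspace $L\subset Y^n$, rational linear forms $\ell_1,\dots,\ell_m$ and a homogeneous polynomial $q$. Let $[L,q;\ell_1,\dots,\ell_m]$ be the function equal to $q/\prod\ell_i$ at the points of $L$ where $\prod\ell_i\neq0$, and to zero elsewhere. Then $p\omega$ is a sum of such functions with $\deg q>m$. By Proposition \ref{equiv} it is enough to show that all of these are torsion. We use induction on $m$.

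If $L\cap\bigcap\ker\ell_i\neq0$, this subspace contains a lattice vector $v\neq0$, and a power of $\tau_v-1$ kills the function. Otherwise the $\ell_i$ span $L^*$. Since $\deg q>0$, we can then write $q=\sum q_i\ell_i$ on $L$, with $\deg q_i=\deg q-1$. (If $m=0$ this says that the function is zero.) Now
\[
[L,q_1\ell_1;\ell_1,\dots,\ell_m]=[L,q_1;\ell_2,\dots,\ell_m]-[L\cap\ker\ell_1,q_1;\ell_2,\dots,\ell_m],
\]
and similarly for the other $i$. The inductive hypothesis applies to the right side.

(b) The function $e\omega$ is the sum, over the graphs $L$, of the indicator functions of $L\setminus\{e=0\}$. Identify $L$ with $Y$. By M\"obius inversion this indicator function is $\sum_K\mu(Y,K)1_K$, where $K$ runs over the intersections of root hyperplanes and $\mu$ is their M\"obius function. Each $K\neq0$ contains a Weyl conjugate of a fundamental weight. Its copy in $L$ is thus invariant under translation by a fundamental vector, and $\widehat{1_K}$ vanishes on the generic set. The term $K=0$ contributes the constant $\mu(Y,0)$. So $\widehat{e\omega}=|W|^{n-1}\mu(Y,0)$ on the generic set. This is nonzero because, by Rota's theorem, the M\"obius function of a geometric lattice is nonzero on every interval.
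\end{proof}

\begin{lem}\label{fields}
Let $\theta$ be a $W$-equivariant polynomial vector field on $Y$, acting diagonally on $Y^n$. Then $\theta(J)\subset J$.
\end{lem}

\begin{proof}
By equivariance, $\theta$ is tangent to each root hyperplane and to each of the graphs above. The first fact gives $\theta(e_v)=h_ve_v$ with $h_v\in R$. Since $X_v$ is a union of graphs, the local flow of $\theta$ preserves both $X_v\setminus\{e_v=0\}$ and its complement. So $q\omega_v$ is differentiable along every flow line, with derivative $(\theta q-h_vq)\omega_v$. Differentiating \eqref{criterion} along the flow gives $\theta p-h_0p\in J$, and hence $\theta p\in J$.
\end{proof}

\section{Algebraic Preliminaries}

In this section $G=SU(N)$, and we compute the Hilbert series of $R/J$. Let $[N]=\{1,\dots,N\}$ and $E=[n]\times[N]$. We work on $\C^E$, with coordinates $y^k_i$. The subspace $Y^n$ is given by $\sum_iy^k_i=0$ for all $k$. For an ordered set of variables $x_K=(x_i)_{i\in K}$, let $\Delta(x_K)=\prod_{i<j}(x_i-x_j)$.

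\begin{defn}
A nonempty set $B\subset E$ is \emph{balanced}, of rank $r$, if each $B^k=\{i\mid(k,i)\in B\}$ has $r$ elements. Define a function on $\C^B$ by
\[
\omega_B(y)=\Delta(y^1_{B^1})^{2-2g}\prod_{k=1}^n\Delta(y^k_{B^k})^{-1}
\]
if the lists $y^k_{B^k}$ are rearrangements of a single list of $r$ distinct numbers, and by $\omega_B(y)=0$ otherwise. A set partition $\pi$ is \emph{balanced} if its blocks are, and then $\omega_\pi=\prod_{B\in\pi}\omega_B$. Let $\cA_B$ be the $\C[y_B]$-module generated by the $\omega_\pi$, for $\pi$ a balanced partition of $B$. Let $\cN_B$ be the submodule generated by those with $\pi\neq\{B\}$.
\end{defn}

Let $\mathbf 1=(1,\dots,1)\in\C^E$. For a balanced partition $\pi$ of $E$, the function $\omega_\pi$ is supported on $Y^n\oplus\C\mathbf 1$ and is invariant under translation by $\C\mathbf 1$. The partitions of $E$ into the level sets of some $v\in X\cap\Lambda^n$ are exactly the balanced ones, and then $\omega_\pi|_{Y^n}=\omega_v$. The vector $v=0$ corresponds to $\pi=\{E\}$. Multiplication by $\omega_E$ therefore gives an isomorphism
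\begin{equation}\label{compare}
(R/J)\otimes\C[c]\cong\cA_E/\cN_E
\end{equation}
that lowers degrees by $D$. Here $c$ is the coordinate along $\C\mathbf 1$.

The next lemma is an analogue of Efimov's freeness theorem for cohomological Hall algebras \cite{ef}. We identify a tensor product of functions of disjoint sets of variables with their product.

\begin{lem}\label{free}
For each balanced $B$, choose a graded complement $U_B$ to $\cN_B$ in $\cA_B$. Then
\[
\cA_E=\bigoplus_\pi\bigotimes_{B\in\pi}U_B,
\]
where $\pi$ runs over the balanced partitions of $E$.
\end{lem}

\begin{proof}
Since $\C[y_E]\omega_\pi\subset\bigotimes_{B\in\pi}\cA_B$, induction on the rank shows that the summands span $\cA_E$.

Write $\rho\leq\pi$ if $\rho$ refines $\pi$, and $\rho\wedge\pi$ for the common refinement. Suppose that $\sum F_\pi=0$ is a nontrivial relation, with $F_\pi\in\bigotimes_{B\in\pi}U_B$. Choose $\pi$ maximal with $F_\pi\neq0$, and let $v\in\C^E$ have the blocks of $\pi$ as its level sets. Put
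\[
\cN_\pi=\sum_{\rho<\pi}\C[y_E]\,\omega_\rho=\sum_{B\in\pi}\Big(\cN_B\otimes\bigotimes_{B'\in\pi\setminus\{B\}}\cA_{B'}\Big).
\]

By maximality, every other nonzero $F_{\pi'}$ is a polynomial combination of functions $\omega_\rho$ with $\rho\wedge\pi<\pi$. For small $y$, two coordinates of $y+v$ can be equal only if they belong to the same block of $\pi$. So, as in Lemma \ref{shift}, near $0$ the function $\omega_\rho(y+v)$ is a holomorphic multiple of $\omega_{\rho\wedge\pi}(y)$ if $\rho\wedge\pi$ is balanced, and is zero otherwise.

On the other hand, the $\omega_\rho$ with $\rho\leq\pi$ are invariant under translation by $v$. Thus $F_\pi(y+v)$ is a finite sum of homogeneous functions, and by Lemma \ref{germ} it lies in $\cN_\pi$. Translating back gives $F_\pi\in\cN_\pi$. But $\cN_\pi\cap\bigotimes_{B\in\pi}U_B=0$, a contradiction.
\end{proof}

For a set partition $\sigma$ of $[N]$, let $\Delta_\sigma(x)=\prod_{K\in\sigma}\Delta(x_K)$. The \emph{shape} of $\sigma$ is the list of its block sizes. We write $\lambda'$ for the conjugate of a partition $\lambda$. We need the following theorem of Bergeron--Garsia and Garsia--Procesi.

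\begin{thm}[\cite{bg,gp}]\label{harmonics}
Let $|\lambda|=N$. The span of the partial derivatives of all orders of the polynomials $\Delta_\sigma$, for $\sigma$ of shape $\lambda'$, has Hilbert series $P_\lambda(q)$ and dimension $N!/\prod_a\lambda_a!$.
\end{thm}

We now filter $\cA_E$ by restriction to diagonals, a device familiar from shuffle algebras (see for example \cite{ne}).

\begin{lem}\label{total}
The Hilbert series of $\cA_E$ is $\sum_{|\lambda|=N}u^{-(2g-2)\nu(\lambda)}P_\lambda(u^{-1})^n/b_\lambda(u)$.
\end{lem}

\begin{proof}
Fix $\lambda=(\lambda_1\geq\dots\geq\lambda_\ell>0)$ of size $N$. For $z\in\C^\ell$ with distinct entries, let $O(z)\subset\C^N$ be the set of vectors in which each $z_a$ occurs exactly $\lambda_a$ times. It has $m=N!/\prod\lambda_a!$ elements. The points of the sets $O(z)^n\subset\C^E$ are said to have \emph{type} $\lambda$. Elements of $\cA_E$ vanish at points that have no type.

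Let $\Gamma$ be the group of permutations of the $z_a$ that preserve the multiplicities $\lambda_a$. The ring $\C[z]^\Gamma$ has Hilbert series $1/b_\lambda(u)$. It contains the polynomial
\[
\gamma(z)=\prod_{a<b}(z_a-z_b)^{(2g-2)\lambda_b}=\prod_i\Delta(z_1,\dots,z_{\lambda'_i})^{2g-2},
\]
which has degree $(2g-2)\nu(\lambda)$.

Suppose that $x\in O(z)$, that $\sigma$ has shape $\mu'$, and that $\Delta_\sigma(x)\neq0$. Counting the entries of $x$ that belong to $\{z_1,\dots,z_j\}$ gives
\begin{equation}\label{dominance}
\lambda_1+\dots+\lambda_j\leq\sum_{K\in\sigma}\min(|K|,j)=\mu_1+\dots+\mu_j.
\end{equation}
So $\lambda\leq\mu$ in the dominance order. If $\mu=\lambda$, equality holds for every $j$, and the entries of $x$ on any block of size $r$ are $z_1,\dots,z_r$ in some order.

\emph{Step 1: a basis for the functions on $O(z)$.}
Let $\sigma$ have shape $\lambda'$, and let $q,h\in\C[x_1,\dots,x_N]$. Let $\psi=q/\Delta_\sigma$, extended by zero, and put
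\[
\langle\psi,h\rangle(z)=\sum_{x\in O(z)}\psi(x)h(x).
\]
Let $\mathfrak S_\sigma$ be the group of permutations that preserve each block of $\sigma$. By the equality case of \eqref{dominance}, $\langle\psi,h\rangle$ is obtained from the polynomial $\Delta_\sigma^{-1}\sum_{w\in\mathfrak S_\sigma}\operatorname{sgn}(w)\,w(qh)$ by substituting $z_1,\dots,z_r$ on each block of size $r$. So $\langle\psi,h\rangle$ is a polynomial in $z$. Its constant term is
\[
\frac{|\mathfrak S_\sigma|}{\Delta_\sigma(\partial)\Delta_\sigma}\,\big(h(\partial)q(\partial)\Delta_\sigma\big)(0),
\]
as one sees by applying the alternating sum, as a differential operator, to $\Delta_\sigma$.

Choose monomials $q_j$ and partitions $\sigma_j$ of shape $\lambda'$, for $1\leq j\leq m$, such that the $q_j(\partial)\Delta_{\sigma_j}$ form a basis of the space in Theorem \ref{harmonics}. Let $d_j$ be their degrees. Then $\psi_j=q_j/\Delta_{\sigma_j}$ has degree $-d_j$. By duality there are homogeneous $h_i$ of degree $d_i$ such that the matrix $M_{ij}=\langle\psi_j,h_i\rangle$ is the identity at $z=0$. The entry $M_{ij}$ is homogeneous of degree $d_i-d_j$. So $\det M$ has degree zero, and $\det M=1$. In particular $\psi_1,\dots,\psi_m$ restrict to a basis of the functions on $O(z)$, for every $z$ with distinct entries.

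Every function on the points of type $\lambda$ can therefore be written uniquely as
\begin{equation}\label{expansion}
\gamma(z)^{-1}\sum_{j_1,\dots,j_n}f_{j_1\dots j_n}(z)\,\psi_{j_1}(y^1)\cdots\psi_{j_n}(y^n),\qquad y\in O(z)^n,
\end{equation}
with $\Gamma$-invariant functions $f_{j_1\dots j_n}$. Let $\mathcal F_\lambda$ be the space of those functions for which all the $f_{j_1\dots j_n}$ are polynomials. Its Hilbert series is the term indexed by $\lambda$ in the statement.

\emph{Step 2: elements of $\cA_E$ restrict to elements of $\mathcal F_\lambda$.}
The matrix $M^{\otimes n}$ is invertible over $\C[z]$. So it suffices to show that
\[
\gamma(z)\sum_{y\in O(z)^n}h(y)\,\omega_\pi(y)
\]
is a polynomial, for every $h\in\C[y_E]$ and every balanced $\pi$. Where $\omega_\pi(y)\neq0$, each block $B\in\pi$ determines a set $Z_B\subset[\ell]$ such that every $y^k_{B^k}$ is a rearrangement of $z_{Z_B}$. Each $a$ lies in exactly $\lambda_a$ of the $Z_B$. Group the terms according to the family $(Z_B)$. Within one group we sum independently over all orderings on each $B^k$, and this antisymmetrisation cancels the denominators $\Delta(y^k_{B^k})$. What remains is a polynomial times $\prod_B\Delta(z_{Z_B})^{2-2g}$. A pair $a<b$ lies in at most $\lambda_b$ of the $Z_B$. Since $g\geq1$, the factor $\gamma$ clears this denominator.

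\emph{Step 3: each element of $\mathcal F_\lambda$ extends to an element of $\cA_E$ supported on types $\leq\lambda$.}
Consider one term of \eqref{expansion}, with coefficient $f\in\C[z]^\Gamma$. By matching blocks of equal size in $\sigma_{j_1},\dots,\sigma_{j_n}$, form a balanced partition $\pi$ of $E$ that induces $\sigma_{j_k}$ on the $k$th copy of $[N]$. By \eqref{dominance}, $\omega_\pi$ is supported on types $\leq\lambda$, and on type $\lambda$ we have
\[
\omega_\pi(y)\prod_kq_{j_k}(y^k)=\gamma(z)^{-1}\prod_k\psi_{j_k}(y^k).
\]
The ring $\C[z]^\Gamma$ is generated by the power sums $z_1^s+\dots+z_r^s$ with $r$ a part of $\lambda'$. At the points of type $\lambda$ where $\omega_\pi\neq0$, such a power sum equals $\sum_{i\in B^1}(y^1_i)^s$ for a block $B\in\pi$ of rank $r$. So $f$ agrees there with a polynomial in $y$, and multiplying by that polynomial gives the extension.

Finally, list the partitions of $N$ so that those larger in the dominance order come first. Filter $\cA_E$ by the subspaces of functions that vanish on the first $s$ types, for $s\geq0$. By Steps 2 and 3 the successive quotients are the spaces $\mathcal F_\lambda$.
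\end{proof}

\begin{prop}\label{hilbertJ}
Formula \eqref{series} holds with $H_N$ replaced by the Hilbert series of $R/J$.
\end{prop}

\begin{proof}
Let $a_N$ and $c_N$ be the Hilbert series of $\cA_E$ and $\cA_E/\cN_E$. There are $(N!/r_1!\cdots r_s!)^n$ ordered decompositions of $E$ into balanced sets of ranks $r_1,\dots,r_s$. So Lemma \ref{free} gives
\[
1+\sum_{N\geq1}a_N\frac{\zeta^N}{(N!)^n}=\exp\sum_{N\geq1}c_N\frac{\zeta^N}{(N!)^n}.
\]
Substitute \eqref{compare} and Lemma \ref{total}.
\end{proof}

\section{Proof of the main theorem}

We return to an arbitrary group $G$.

\begin{lem}\label{constant}
On the generic set, $S_g(t)$ is a compact orbifold and $\ker\kappa_t$ is locally constant.
\end{lem}

\begin{proof}
Suppose that at some point of $V_g(t)$ the common centraliser of the $A_i$, $B_i$ and $C_kt_kC_k^{-1}$ has positive dimension. After conjugation, these elements lie in the centraliser $K$ of a nonzero dominant element of the Lie algebra of $T$. The group $K$ is connected, and some fundamental weight $\varpi$ extends to a character of $K$. Each $C_kt_kC_k^{-1}$ is conjugate within $K$ to a Weyl conjugate of $t_k$. Applying $\varpi$ to the equation of $V_g(t)$ gives $t^v=1$ for a fundamental $v$.

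For generic $t$ these centralisers are therefore finite. By the standard computation of the differential of the defining equation, that equation is then cut out transversally, and $G\times T^n$ acts locally freely. By the equivariant form of Ehresmann's theorem, the $V_g(t)$ form a locally trivial family of $G\times T^n$-manifolds.
\end{proof}

We now recall Witten's formulas. Let $\phi_1,\dots,\phi_r$ be homogeneous generators of $\C[Y]^W$. To each $\phi_j$ are attached Atiyah--Bott classes in $H^*(S_g(t))$: odd classes $b_j^1,\dots,b_j^{2g}$, and an even class $f_j$. (The remaining Atiyah--Bott class is $\kappa_t(\phi_j(y^1))$.) Introduce formal variables $\delta_1,\dots,\delta_r$, let $Q(y)=\frac12(y,y)+\sum\delta_j\phi_j(y)$, and let $\xi$ be the formal inverse of the map $\nabla Q:Y\to Y$. Thus $\xi(y)=y+O(\delta)$, and the coefficients of $\xi$ are $W$-equivariant polynomial maps.

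\begin{thm}[\cite{btw,me}]\label{witten}
Let $t$ be generic and regular.
\begin{enumerate}
\item[(a)] The ring $H^*(S_g(t))$ is generated by the image of $\kappa_t$, the $b_j^i$ and the $f_j$.
\item[(b)] Normalise the $f_j$ and the symplectic class $\eta$ suitably. For each monomial $\beta$ in the $b^i_j$ there is a series $\Theta_\beta\in\C[Y]^W[[\delta]]$, with $\Theta_1|_{\delta=0}$ a nonzero constant, such that for all $p\in R$
\begin{equation}\label{pairing}
\int_{S_g(t)}\kappa_t(p)\,\beta\,\exp\Big(\eta+\sum_j\delta_jf_j\Big)
=\pm\sum_{y\in\Lambda^n}p\big(\xi(y^1),\dots,\xi(y^n)\big)\,\Theta_\beta(y^1)\,\omega(y)\,t^y.
\end{equation}
On the right, the coefficient of each monomial in $\delta$ is a distribution on $T^n$ that is smooth near $t$, and it is evaluated at $t$.
\end{enumerate}
\end{thm}

Part (a) is the parabolic form of the Atiyah--Bott generation theorem. It is in \cite{br} for $SU(N)$, and follows in general from the surjectivity theorem of \cite{btw}. Part (b) is the main theorem of \cite{me} for regular conjugacy classes, written in our notation. Witten's sum runs over dominant weights $\lambda$, with an alternating sum over $W$ at each puncture, and we have put $y^k=w_k(\lambda+\rho)$, where $\rho$ is half the sum of the positive roots. By Weyl's dimension formula, the signs and the factor $(\dim V_\lambda)^{2-2g-n}$ make up a constant multiple of $\omega(y)$. The series $\Theta_\beta$ collects the constants, the Hessian determinants of $Q$ and the contribution of the odd classes; its explicit form is not needed. Moving the $t_k$ into the fundamental alcove by elements of $W$ accounts for the sign.

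\begin{proof}[Proof of Theorem \ref{main}]
Part (a) states that $I=J$. Taking $\beta=1$ and $\delta=0$ in \eqref{pairing} gives
\begin{equation}\label{volume}
\int_{S_g(t)}\kappa_t(p)\exp(\eta)=\pm c\cdot\widehat{p\omega}(t),\qquad c\neq0,
\end{equation}
for generic regular $t$. If $p\in I$, the left side is always zero, so $p\in J$ by Proposition \ref{equiv}.

Conversely, let $p\in J$, and let $t$ be generic and regular. Substitution of $\xi$ is a $W$-equivariant automorphism of $\C[Y][[\delta]]$ that is the identity modulo $\delta$. Its logarithm is a derivation whose coefficients are $W$-equivariant polynomial vector fields. The substitution $y^k\mapsto\xi(y^k)$ in $R[[\delta]]$ is the exponential of the diagonal action of this derivation. By Lemma \ref{fields} it preserves $J[[\delta]]$. So for every $q\in R$ and every $\beta$, all coefficients of
\[
(pq)\big(\xi(y^1),\dots,\xi(y^n)\big)\,\Theta_\beta(y^1)
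\]
lie in $J$. By Proposition \ref{equiv}, the right side of \eqref{pairing} vanishes when $p$ is replaced by $pq$. Taking coefficients in $\delta$, we find
\[
\int_{S_g(t)}\kappa_t(p)\exp(\eta)\cdot\kappa_t(q)\,\beta\,f_1^{m_1}\cdots f_r^{m_r}=0
\]
for all $q$, $\beta$ and $m_1,\dots,m_r$. Theorem \ref{witten}(a) and Poincar\'e duality give $\kappa_t(p)\exp(\eta)=0$, and so $\kappa_t(p)=0$. Regular elements are dense, so Lemma \ref{constant} extends this to every generic $t$. This proves (a).

The vanishing in (b) now follows from Lemma \ref{top}(a). For generic regular $t$, formula \eqref{volume} and Lemma \ref{top}(b) show that $\kappa_t(e)\neq0$. Lemma \ref{constant} again removes the assumption of regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
Since $I=J$, this is Proposition \ref{hilbertJ}.
\end{proof}

We end with a second proof that $I=J$ for $SU(N)$. From Theorem \ref{witten} it uses only \eqref{volume}, which gave $I\subset J$. That case is Witten's volume formula \cite{mw}, differentiated in $t$ by means of the Duistermaat--Heckman theorem.

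For generic regular $t\in T_\C^n$, define $\cM(t)$ in the same way as $S_g(t)$, using $GL_N(\C)$ and its diagonal torus in place of $G$ and $T$. This is a generic character variety in the sense of \cite{hlrv}. It is smooth and affine, of even dimension $d$. Let $\mathbb H(q,s)$ be the coefficient of $\prod_{k=1}^nm_{(1^N)}(\mathbf x_k)$ in
\[
(1-q)(s-1)\operatorname{Log}\sum_\lambda\ \prod_{\square\in\lambda}\frac{(q^{a+1/2}-s^{l+1/2})^{2g}}{(q^{a+1}-s^l)(q^a-s^{l+1})}\ \prod_{k=1}^n\widetilde H_\lambda(\mathbf x_k;q,s).
\]
Here $m_{(1^N)}$ is the monomial symmetric function, $a$ and $l$ are the arm and leg lengths, $\widetilde H_\lambda$ is the modified Macdonald polynomial, and $\operatorname{Log}$ is the plethystic logarithm. Below, $\Gr$ refers to the weight filtration.

\begin{thm}[\cite{m1,m2,m3}]\label{mellit}
The function $\mathbb H$ is a polynomial in $q^{1/2}$ and $s^{1/2}$, and
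\[
\sum_j(-1)^j\dim H^j_c(\cM(t))\,q^{(j-d)/2}=\mathbb H(q,1).
\]
Moreover $\Gr_{d-2m}H^j_c(\cM(t))\cong\Gr_{d+2m}H^{j+2m}_c(\cM(t))$ for all $m,j\geq0$.
\end{thm}

\begin{proof}[Second proof that $I=J$ for $SU(N)$]
The $L^k_\alpha$ are pulled back from algebraic line bundles on the total space of the family $\cM(t)$. So $\kappa_t$ factors through a homomorphism $R\to H^*(\cM(t))$. By generic topological triviality \cite{ve}, the family is a fibre bundle over a nonempty Zariski open set $U\subset T_\C^n$. Since $U$ is connected, the kernel $K$ of this homomorphism does not depend on $t\in U$. Since $U\cap T^n$ is dense in $T^n$, Lemma \ref{constant} gives $K\subset I\subset J$. It now suffices to prove that $\dim R/K\leq\dim R/J$, the latter being finite by Lemma \ref{top}(a).

A polynomial of degree $k$ in algebraic first Chern classes lies in the lowest weight part $\Gr_{2k}H^{2k}$. As $\cM(t)$ is affine, this space is zero if $2k>d$. Otherwise it is dual to $\Gr_{2d-2k}H_c^{2d-2k}$, which is isomorphic to $\Gr_{2k}H^d_c$ by Theorem \ref{mellit}. Summing over $k$ gives
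\[
\dim R/K\leq\dim H^d_c(\cM(t))=\mathbb H(0,1).
\]

At $q=0$, the product over the cells of $\lambda$ equals $s^{(g-1)(2\nu(\lambda)+|\lambda|)}/b_\lambda(s^{-1})$, and the coefficient of $m_{(1^{|\lambda|})}$ in $\widetilde H_\lambda$ equals $P_\lambda(s)$. The coefficients of the $m_{(1^N)}$, divided by $N!$, are extracted by setting all power sums of degree at least two to zero. This turns $\operatorname{Log}$ into $\log$. If $H$ is the Hilbert series of $R/J$, Proposition \ref{hilbertJ} therefore gives
\[
\mathbb H(0,s)=s^{D+(g-1)N+1}H(s^{-1}).
\]
Hence $\mathbb H(0,1)=\dim R/J$, and $K=I=J$.
\end{proof}

\end{document}
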